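# Symmetry-forced rigidity on algebraic surfaces for arbitrary point groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nixon and Schulze characterised generic symmetry-forced rigidity on the cylinder and the cone for certain groups, all of which preserve a rigid motion of the surface. We treat every finite point group on every irreducible algebraic surface other than planes, spheres and certain spheroids. For the cylinder and the cone the answer is fully explicit. It proves their two conjectures on symmetry-forced rigidity on the cylinder and the half-turn case of their cone conjecture. It disproves and corrects the reflection case. For the trivial group it characterises generic rigidity on the ellipsoid, and on every other irreducible algebraic surface without continuous isometries.

## 1. Introduction

### Setting

Let $F$ be an irreducible real polynomial such that $M=\{F=0,\ \nabla F\ne0\}\subset\mathbb R^3$ is nonempty. Let $\Gamma\le O(3)$ be a finite group preserving $M$. Put $L_g(x)=|x-gx|^2$. We assume throughout:

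**(H)** $M$ is not a plane, a sphere, or a spheroid $L_g=\text{const}$ with $g\in\Gamma$ a rotatory reflection of order at least 4.

A *gain graph* $G=(V,E)$ has edges $(v,w,g)=(w,v,g^{-1})$ with $g\in\Gamma$. There are no repeated edges and no loops of gain $1$. A loop contributes 2 to the degree. A map $p:V\to M$ gives a symmetric framework with *points* $gp_v$. A *motion* is a choice of tangent vectors $\xi_v$ satisfying the *rows*
$$(p_v-gp_w)\cdot(\xi_v-g\xi_w)=0,\qquad (v,w,g)\in E.$$
The point $gp_v$ has velocity $g\xi_v$. We take $p$ generic over the field generated by the coefficients of $F$ and the entries of $\Gamma$. We call $G$ *independent* if its rows are.

Let $\mathfrak k$ be the space of Killing fields of $\mathbb R^3$ tangent to $M$. For an element or subgroup $S$ of $\Gamma$, let $k(S)$ be the dimension of its fixed space in $\mathfrak k$. Then $G$ is *isostatic* if it is independent and $|E|=2|V|-k(\Gamma)$. It is *rigid* if it has an isostatic spanning subgraph.

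*Switching* means changing orbit representatives. A connected gain graph $H$ can be switched so that a spanning tree has gain 1. The other gains then generate its *gain group* $S$, and we put $k(H)=k(S)$. The fields fixed by $S$ give the *trivial motions* of $H$. We call $H$ *balanced* if $S=1$. We call $G$ *sparse* if
$$|E(H)|\le 2|V(H)|-k(H)\quad\text{for every connected subgraph }H.$$
Independent graphs are sparse.

### Previous results

For trivial $\Gamma$, Nixon, Owen and Power [9, 10] showed that sparsity is sufficient when $\dim\mathfrak k\in\{1,2\}$. The case $\mathfrak k=0$, which includes the ellipsoid, is posed as open in [5, 8]. Cruickshank, Guler, Jackson and Nixon [3] solved the variant in which each joint is constrained to its own generic plane. There $K_5$ is the only further obstruction. Their result does not apply to a fixed surface, where the position of a joint determines its plane.

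Nixon and Schulze [8, Theorems 6.4–6.6] showed that sparsity is sufficient on the cylinder for axial rotation groups, $C_s$ and $C_i$, and on the cone when $k(\Gamma)=1$. They also state this for one reflection of an elliptical cylinder.

Later work gives an inductive construction relevant to the half-turn case [7]. It also treats incidental symmetry of order two on the cylinder [11], further groups on the sphere [2], and intrinsic hyperbolic surfaces [4]. I know of no earlier characterisation with $k(\Gamma)=0$ on a surface satisfying (H).

### New results

A *digon* is a pair of parallel non-loop edges. If it joins $p_v$ to $q$ and $gq$, then $g$ is its *twist* at $v$, defined up to inversion. An *improper involution* is a reflection or $-I$. We need three families of gain graphs.

* A **chain** is, up to switching, a path $v_1,\dots,v_n$ ($n\ge1$) of digons with gains $\{1,g_i\}$, together with a loop $g_0$ at $v_1$ and a loop $g_n$ at $v_n$. Here $g_1,\dots,g_{n-1}$ are improper involutions, and $dL_{g_0},\dots,dL_{g_n}$ are nonzero and pairwise parallel on $M$. It is a *$\sigma$-chain* if $n\ge2$ and every $g_i$ equals $\sigma$.
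* A *coupling* of a digon $vw$ is a pair $(\lambda,\mu)$ of nonzero rational 1-forms on $M$ such that, generically, its two rows imply $\lambda(\xi_v)=\mu(\xi_w)$. A doubled cycle is **coupled** if there are forms $\lambda_v$ such that $(\lambda_v,\lambda_w)$ couples each digon $vw$.
* A **necklace** is a doubled cycle of even length $n\ge 2$ whose digons have, up to switching, gains $\{h_i,h_i\sigma\}$. Here $\sigma$ is an improper involution commuting with every $h_i$.

**Theorem A.** *A gain graph is independent if and only if it is sparse and contains none of the following:*

1. *a balanced $K_5$;*
2. *a chain;*
3. *a coupled doubled cycle;*
4. *a dependent doubled cycle on two or three vertices.*

For given $M$ and $\Gamma$, item 4 is a finite list. Each relevant twist has at most one coupling up to scale (Section 7). So items 2 and 3 are conditions on the gains, determined by a finite table. In the main cases everything is explicit.

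**Theorem B.**

1. *If $k(\Gamma)\ge1$, then $G$ is independent if and only if it is sparse.*
2. *If $\Gamma=1$ and $\mathfrak k=0$, then a simple graph is rigid on $M$ if and only if it has a spanning $(2,0)$-tight subgraph containing no $K_5$.*
3. *If $\Gamma=\{1,\sigma\}$, then $G$ is independent if and only if it is sparse and contains no balanced $K_5$, $\sigma$-chain or necklace.*
4. *On a circular cylinder, for every $\Gamma$, $G$ is independent if and only if it is sparse and contains no necklace.*
5. *On a circular cone, for every $\Gamma$, $G$ is independent if and only if it is sparse and contains no necklace and no $\sigma$-chain with $\sigma$ a reflection in a plane through the axis.*

Here $(2,0)$-tight means sparse with $|E|=2|V|$.

Parts 4 and 5 complete Tables 2 and 3 of [8]. They prove Conjectures 10.3 and 10.6 there, and the half-turn case of Conjecture 10.7 (arXiv numbering). The reflection case of that conjecture is false: the two-vertex $\sigma$-chain is $(2,1,0)$-gain-tight but dependent. We do not treat the sphere or non-free actions.

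The proof uses no Henneberg construction. It borrows three ideas: collapsing an edge along a chosen direction [13, 10], describing bipartite motions by quadrics [1, 12], and isolating the 4-regular case [3, 6]. Doubled cycles also occur as obstructions in the plane [6].

## 2. Preliminaries

Put $N=\nabla F$. Write $T_x$ for the tangent plane, $y^\top$ for the tangential part of $y$, and $[y,y']_x=\det(N(x),y,y')$. Put $m_g(x)=(x-gx)^\top$, so that $dL_g=2(m_g+m_{g^{-1}})$.

An algebraic identity over the base field holds everywhere if it holds at a generic configuration or on a nonempty open set. Ranks are the same at all generic configurations. One vertex can be moved to a dense set of positions while keeping the configuration generic. We use these facts without comment.

**Lemma 1.**

(a) *A nonzero $K\in\mathfrak k$ does not vanish at a generic point. Hence $\dim\mathfrak k\le2$, with equality only for a circular cylinder. For $g\in\Gamma$, the element $g^2$ acts trivially on $\mathfrak k$.*

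(b) *Let $g\ne1$. If $dL_g\equiv0$, then $M$ is a circular cylinder and $g$ is an axial rotation. If $m_g\equiv0$, then $M$ is a circular cylinder and $g$ is its axial half-turn $\rho$.*

(c) *Let $a,b,c$ be distinct points of a generic framework. They are not collinear. The chord $a-b$ is not normal at $a$ unless $b=\rho a$. It is not tangent at $a$ if $a,b$ lie in different orbits. If $a,b,c$ are not all in one orbit and $\rho a\notin\{b,c\}$, then $[a-b,a-c]_a\ne0$.*

(d) *If $K\in\mathfrak k$ and $dL_g(K)\equiv0$, then $g$ fixes $K$.*

Conditions involving $\rho$ are void unless $M$ is a circular cylinder.

*Proof.* (a) If $K(q)=0$, then $K$ is a rotation about the normal at $q$, so $q$ is umbilic. Only planes and spheres are generically umbilic. A two-dimensional algebra of Killing fields is spanned by two translations, or by a rotation and the translation along its axis. In the latter case $g$ acts on each generator by a sign. It also acts by a sign when $\dim\mathfrak k=1$.

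(b) The level sets of $L_g$ are planes, spheres, circular cylinders and the spheroids in (H). This gives the first claim. It gives the second when $g^2=1$, since then $dL_g=4m_g$.

If $g^2\ne1$ and $m_g\equiv0$, exterior differentiation of $(x-gx)\cdot dx$ shows that the direction of the axis of $g$ is tangent to $M$. Then $m_g\equiv0$ forces $g$ to be a rotation and the cross-section of $M$ to be a logarithmic spiral. This curve is not algebraic.

(c) Three points of one orbit lie on a sphere. Otherwise one point is generic over the other two. In both cases they are not collinear. The claims on chords follow from (b), since $M$ is not a plane.

If $a$ is alone in its orbit, note that $[x-b,x-c]_x=N\cdot R$, where $R$ is the rotation field about the line $bc$. By (a), $R\notin\mathfrak k$. Otherwise we may take $b=ga$. Then $m_g(a)\ne0$ and $c$ is generic over $a$.

(d) Since $L_g$ is $g$-invariant, $K'=K-g_*K$ also preserves it, and $g_*K'=-K'$. If $\phi_t$ is the flow of $K'$, then $L_g(\phi_tx)=|\phi_{2t}x-gx|^2$ is constant in $t$. If $K'\ne0$, the orbit of a generic $x$ is therefore a circle whose axis contains $gx$. Thus $K'(gx)=0$, contrary to (a). ∎

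Suppose that $u_i=K(q_i)+\nabla Q(q_i)$, where $K$ is a Killing field and $Q$ is a polynomial of degree at most 2 vanishing at $q_i$. Put $X=K-\nabla Q$. Since $(x-q_i)\cdot(\nabla Q(x)+\nabla Q(q_i))=2Q(x)$, we have
$$(x-q_i)\cdot(\xi-u_i)=(x-q_i)\cdot(\xi-X(x))-2Q(x).\tag{1}$$

**Lemma 2.** *Let $q_1,q_2,q_3$ be distinct points of a generic framework. Give them tangent velocities $u_i$, equivariant if all three lie in one orbit. Suppose that for a dense set of $x\in M$ some $\xi\in T_x$ satisfies $(x-q_i)\cdot(\xi-u_i)=0$ for all $i$. Then $u_i=K(q_i)$ for some $K\in\mathfrak k$.*

*Proof.* Let $\Pi$ be the plane of the $q_i$, with unit normal $\nu$ and signed distance $\zeta$. Write $u_i=K(q_i)+\nabla Q(q_i)$ as above, with $Q$ constant in the direction $\nu$. This is possible because the quadratic part of $Q$ can match the strain of the triangle, and its affine part can make it vanish at the $q_i$. By (1), $\xi=X+2Q\nu/\zeta$. Hence
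$$\zeta\,X\cdot N+2Q\,\nu\cdot N=0\quad\text{on }M.\tag{2}$$
If $Q=0$ we are done. Suppose $Q\ne0$.

*Step 1: the points lie in one orbit.* At $q_i$ we have $X\cdot N=-2\nabla Q\cdot N$. Differentiating (2) there shows that $(\nu\cdot N)\nabla Q-(\nabla Q\cdot N)\nu$ is normal. It is also orthogonal to $N$, so it is zero. Thus, if $\nabla Q(q_i)\ne0$, then $N(q_i)$ is parallel to $\Pi$ and tangent to the conic $Q=0$.

If the conic were singular at $q_3$, it would be the line pair $q_3q_1\cup q_3q_2$. These lines would be normal at $q_1$ and $q_2$, giving $\rho q_1=q_3=\rho q_2$. So the conic is nonsingular at each $q_i$. By Lemma 1(c), the three points are $q,gq,hq$ for some $g,h$.

*Step 2: $S=\langle g,h\rangle$ preserves $\Pi$.* Near $q$, the curve $\gamma=M\cap\Pi$ is smooth and transverse to the conic. So (2) gives $\nu\cdot N=0$ along $\gamma$. Therefore $\nu$ is a principal direction along $\gamma$.

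The existence of a solution of (2) with $Q\ne0$ is a rank condition, so it holds for every generic $q'$. By continuity, the normal $\nu(q')$ of the plane $\Pi(q')$ through $q',gq',hq'$ is a principal direction at every $q'$ near $q$. As $q$ is not umbilic, $\nu(q')=\nu$ along $\gamma$. Thus $g\gamma,h\gamma\subset\Pi$. At $gq$ the plane $\Pi$ is spanned by $N(gq)$ and the tangent to $g\gamma$, so $g\Pi=\Pi$. Likewise $h\Pi=\Pi$.

*Step 3: a contradiction.* All nearby planes $\Pi(q')$ are $S$-invariant. There are two cases.

* If $\nu(q')$ is constant, then $S$ fixes it and $M$ is a cylinder over a plane curve.
* Otherwise $S$ has a common eigenplane. As $|S|\ge3$, we get $S=\{\operatorname{diag}(\pm I_2,\pm1)\}$ in suitable coordinates. The planes contain the axis, and $M$ is a surface of revolution.

In both cases $k(S)\ge1$, which gives a second solution of (2), with $Q=0$. So every velocity at $q$ is a solution. Hence $|x-q|^2$, $|x-gq|^2$ and $|x-hq|^2$ have dependent differentials on $M^2$.

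For a surface of revolution, these functions have the same span as $|x|^2+|q|^2$, the product of the heights of $x$ and $q$, and their horizontal inner product. Only the last involves the angles, so the first two are dependent. Thus $d|x|^2=c\,dz/z$ on $M$, where $z$ is the height and $c$ is constant. Then $M$ is a sphere or is not algebraic.

For a cylinder over a curve, $x\cdot(1-g)q$ and $x\cdot(1-h)q$ must be dependent. If $g,h$ are rotations, then in polar coordinates $r_xr_q$ and $\theta_x-\theta_q$ are dependent. Taking $x=q$ gives $\dot r\dot\theta=0$ along the curve, so it is a circle. Then $k(S)=2$ and every solution has $Q=0$, a contradiction.

Otherwise, after changing the base point, $g,h$ are reflections in planes $\ell=0$ and $\ell'=0$. Then $\ell(x)\ell(q)$ and $\ell'(x)\ell'(q)$ are dependent. As $M$ is algebraic and not a plane, $\ell^a\ell'^b$ is constant on $M$ for some coprime nonzero integers $a,b$. Applying $g$ shows that $\ell'\circ g$ is proportional to $\ell'$. So $\ell'\circ g=\ell'$ and $a$ is even. Likewise $b$ is even, a contradiction. ∎

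**Lemma 3.** *Consider a linear system in the velocities, with coefficients rational in a generic configuration. Suppose that $p_v$ and $\xi_v$ occur only in the rows of distinct edges at $v$. Suppose the support of a linear dependency has degree 1, 2 or 3 at $v$. Then, on each edge of the support at $v$, every solution agrees with a field in $\mathfrak k$.*

*Proof.* The coefficients of $\xi_v$ must cancel. By genericity and Lemma 1(c), the support at $v$ is a loop with zero row or consists of three non-loop edges. Lemma 1(b) handles the loop.

For three edges, the dependency shows that every solution of the equations not involving $v$ extends across these edges. This remains true for every generic position of $v$. Lemma 2 gives the field on the neighbours, and two of the edges determine $\xi_v$. ∎

## 3. Circuits

An edge of $G$ is *locked* if every motion of $G$ agrees at its two end points with some $K\in\mathfrak k$. By Lemma 1(a), every motion is trivial on a connected set of locked edges. Conversely:

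**(L)** A connected independent subgraph $H$ with $|E(H)|=2|V(H)|-k(H)$ has all its edges locked.

**Proposition 4.** *Let $G$ be a circuit, that is, a minimal dependent gain graph. Then one of the following holds.*

1. *All edges are locked, and $|E|=2|V|-k(G)+1$.*
2. *No edge is locked and $G$ is 4-regular. It has a unique motion up to scale, which is nonzero at every vertex.*

*Proof.* Circuits are connected. If all edges are locked, all motions are trivial and the count follows. So suppose some edge is unlocked.

Call the components of the spanning subgraph of locked edges *bodies*. For a body $B$, put $W_B=0$ if every motion vanishes on $B$. Otherwise let $W_B$ be the space of trivial motions of $B$ if $B$ has an edge. In the remaining case $B$ is a single *free* vertex $v$, and we put $W_B=T_{p_v}$. Always $\dim W_B\le2$.

The space $W=\bigoplus W_B$ contains all motions of $G$, and locked rows vanish on it. So the unlocked rows are dependent on $W$. Let $C$ be a minimal set of unlocked edges dependent on $W$.

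*Claim: no vertex $v$ has degree 1 or 2 in $C$.* For free $v$ this follows from Lemma 3. Otherwise parametrise each non-free body by its Killing field, and let $K$ be the field of the body of $v$. Let $W'$ be the space of parameters satisfying the rows of $C$ not at $v$. It does not depend on $x=p_v$, and it contains the motions of $G$.

If $C$ has just a loop $g$ at $v$, then $dL_g(K)\equiv0$ on $W'$. By Lemma 1(d) the loop is locked, a contradiction.

An edge from $v$ to $q_i$ has row $(x-q_i)\cdot y_i$, where $u_i$ is the velocity of $q_i$ and $y_i=K(q_i)-u_i$. Here $y_i:W'\to T_{q_i}$ is linear and independent of $x$. The edge is unlocked, so some motion of $G$ has $y_i\ne0$ and $(x-q_i)\cdot y_i=0$. Since $x$ is generic, $y_i$ has rank 2. This excludes degree 1.

For degree 2, the two rows are dependent on $W'$ for all $x$. Let $x\to q_1$ along each tangent direction. This gives $(q_1-q_2)\cdot y_2=0$, so $q_1=\rho q_2$. The two edges are then locked by (L). This proves the claim.

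Now consider a body met by $C$. If $\dim W_B\le1$, its total degree in $C$ exceeds $2\dim W_B$. The same holds if $C$ meets it in two or more vertices. Otherwise $C$ meets it in one vertex $v$ and $W_B\cong T_{p_v}$. Lemma 3 then gives degree at least 4. Summing over the bodies met by $C$ gives $|C|\ge\sum\dim W_B$.

Some motion is nonzero on these bodies, because $C$ is unlocked. So the rank $|C|-1$ is less than $\sum\dim W_B$. Equality therefore holds in every degree estimate. Thus $C$ is 4-regular and dependent in the ordinary sense, so $C=G$. The remaining assertions follow. ∎

Call a circuit of the second kind *exceptional*, and call its motion the *flex*. An exceptional circuit has $k(G)=0$, since its flex is not trivial. **This proves Theorem B(1).** It remains to classify exceptional circuits.

## 4. Digons and chains

By Lemma 1(c), the motions of a digon form the graph of an isomorphism between its two tangent planes. We call this its *transfer map*.

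The digon $\{1,\sigma\}$ preserves $\ell(p_v)\ell(p_w)$ if $\sigma$ is the reflection in $\ell=0$. It preserves $|p_v|^2+|p_w|^2$ if $\sigma=-I$. So it has the coupling
$$(\lambda_\sigma,-\lambda_\sigma),\qquad \lambda_\sigma=d\ell/\ell\ \text{ or }\ d|x|^2.\tag{3}$$
Since $\lambda_\sigma\parallel dL_\sigma$, the last loop of a chain is implied by its other edges. So chains are dependent. Necklaces are coupled by (3), and coupled cycles are dependent. A balanced $K_5$ is already dependent in $\mathbb R^3$. This proves all the necessity statements in Theorems A and B.

By (L) and Lemma 1(b), every twist $g$ in an exceptional circuit has $dL_g\not\equiv0$.

**Lemma 5.** *Suppose $dL_g\not\equiv0$. Suppose the transfer map of the digon joining $x$ to $q,gq$ matches rational line fields $Z(x)$ and $Z'(q)$. Then $Z=Z'=\ker dL_g$. Moreover, $g$ is an improper involution or $Z$ is spanned by a field in $\mathfrak k$ fixed by $g$.*

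*Proof.* Choose vector fields spanning the line fields. The hypothesis says that
$$\big((x-q)\cdot Z'(q)\big)\big((x-gq)\cdot Z(x)\big)=\big((x-gq)\cdot gZ'(q)\big)\big((x-q)\cdot Z(x)\big).\tag{4}$$
Put $m=m_g$, $\bar m=m_{g^{-1}}$ and $Z''(q)=g^{-1}Z(gq)$. Letting $x\to q$ and $x\to gq$ gives
$$(m\cdot Z)Z'=-(\bar m\cdot Z')Z,\qquad (\bar m\cdot Z'')Z'=-(m\cdot Z')Z''.$$
If $Z\nparallel Z'$, the first equation gives $m\cdot Z=\bar m\cdot Z'=0$, and so $Z''\parallel Z$. The second then gives $m\cdot Z'=0$, which is impossible as $m\ne0$. So we may take $Z'=Z$. The first equation now says $dL_g(Z)=0$. In particular the line field is $g$-invariant.

Use cylindrical coordinates $(r,\theta,z)$ about the axis of $g$. If $g$ is a rotation, the motion preserves both radii. The two bars then preserve the differences of angles and of heights. So the motion is that of a screw field about the axis, determined by $Z(q)$. This field is tangent at the generic point $x$, so it lies in $\mathfrak k$.

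Finally let $g$ be a rotatory reflection of angle $\psi\ne0,\pi$. Put $a_j=(q-g^jq)\cdot Z(q)$, so that $a_{-1}=-a_1$. Setting $x=g^2q$ in (4) gives $a_1(a_2+a_{-2})=0$.

If $a_2+a_{-2}=0$, then $Z$ preserves $L_g$ and $L_{g^2}$, hence $r$ and $z$. So $Z\parallel\partial_\theta$, as required.

If $a_1=0$, then $Z$ preserves $\theta$ and $L_g$. So $M$ contains an arc $r=A\cos s$, $z=B\sin s$ in a meridian plane, with $B^2=A^2\sin^2(\psi/2)$. For $x,q$ on this arc, with parameters $s,t$,
$$|x-gq|^2-|x-q|^2=4B^2\cos(s-t).$$
By (4), $|x-q|^2$ is then a function of $s-t$. This forces $A^2=B^2$, a contradiction. ∎

A vertex $v$ of an exceptional circuit *slides* if the flex at $v$ is parallel to $Z(p_v)$ for a rational field $Z$ on $M$. A vertex with a loop slides.

**Lemma 6.** *An exceptional circuit with a sliding vertex is a chain.*

*Proof.* Let $v$ slide. The *lobes* at $v$ are its loops and the components of $G-v$, each taken with its edges to $v$. Every lobe has even degree at $v$.

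For each edge $e$, the equation $\xi_v\parallel Z(p_v)$ is a combination of the rows of $G-e$. By Lemma 3, the support of this combination is a union of lobes. So there are exactly two lobes, each of degree 2 at $v$.

Take a non-loop lobe, joined to $v$ at $q_1,q_2$. Its component of $G-v$ has a unique motion $u$ up to scale, independent of $p_v$. Hence, for all $x$,
$$\big((x-q_1)\cdot u_1\big)\big((x-q_2)\cdot Z(x)\big)=\big((x-q_2)\cdot u_2\big)\big((x-q_1)\cdot Z(x)\big).$$

Suppose $q_1,q_2$ lie in different orbits. Letting $x\to q_i$ gives $u_i\parallel Z(q_i)$ and $(q_1-q_2)\cdot(u_1-u_2)=0$. So the generic triangle $p_vq_1q_2$ has a nonzero motion along $Z$, and hence every generic triangle does. For generic $x$, the multiple of $Z(x)$ preserving $|x-q_1|$ therefore preserves $|x-q_2|$ and $|x-p_v|$ too. By Lemma 2 the edges $vq_i$ are locked, a contradiction.

So the lobe starts with a digon. The direction of $u_1$ is determined by $p_v$ and $q_1$, but does not depend on $p_v$. Thus $q_1$ slides. The digon is unlocked, so by Lemma 5 its twist $g$ is an improper involution and both ends move along $\ker dL_g$. Repeating this at each successive vertex gives a chain. ∎

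**Lemma 7.** *An exceptional circuit that is not a chain is loopless and 4-edge-connected.*

*Proof.* It is loopless by Lemma 6. All edge cuts are even. Suppose there is a 2-edge cut, with bars $x_1y_1$ and $x_2y_2$. Choose the side containing the $x_i$ minimal. Then $x_1,x_2$ belong to different vertices.

The two sides have unique motions $\xi,u$ up to scale, and these satisfy
$$\big((x_1-y_1)\cdot\xi_1\big)\big((x_2-y_2)\cdot u_2\big)=\big((x_2-y_2)\cdot\xi_2\big)\big((x_1-y_1)\cdot u_1\big).$$
Let $x_1\to y_1$, keeping everything else generic. Each side separately is still generic in the limit. Since $(x_2-y_2)\cdot u_2\ne0$, we get $\xi_1\parallel u_1$. So the direction of $\xi_1$ does not depend on the other vertices of its side. Thus $x_1$ slides, contrary to Lemma 6. ∎

## 5. Triangles

In Sections 5 and 6, $G$ is an exceptional circuit on $n\ge3$ vertices that is neither a chain nor a balanced $K_5$. By Lemma 7:

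**(C)** Every nonempty proper vertex subset $X$ spans at most $2|X|-2$ edges.

In particular, $G$ has no loop, triple edge or cut vertex.

Let $q_1,\dots,q_4$ be the points adjacent to $p_v$. Let $U$ be the two-dimensional motion space of $G-v$. Put $\delta_{ij}(u)=(q_i-q_j)\cdot(u_i-u_j)$.

**Lemma 8.** *If $\delta_{ij}$ vanishes on $U$, then $q_iq_j$ is a bar.*

*Proof.* Otherwise adding this edge to $G-v$ creates a circuit containing it. By (C), that circuit is not 4-regular. So its edges are locked, and the flex of $G$ agrees at $q_i,q_j$ with some $K\in\mathfrak k$. It then agrees with $K$ at $p_v$, which locks $vq_i$. ∎

Let $e=vw$ have gain 1. Let $t(e)$ be the number of points adjacent to both $p_v$ and $p_w$. The contraction $G/e$ has $t(e)$ pairs of repeated edges.

**Lemma 9.** (a) *If $f$ is a non-loop edge of $G/e$ and $G/e-f$ has no repeated edge, then $G/e-f$ is independent.*

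(b) *We have $t(e)\ne1$. If $t(e)=0$, the rows of $G-e$ are dependent whenever $p_v=p_w$.*

*Proof.* (a) A circuit $C$ in $G/e-f$ contains the contracted vertex. Restoring $e$ gives a proper connected subgraph $H$ of $G$, with the same gain group and with one more vertex and edge.

If $C$ is locked, (L) applies to $H$, a contradiction. If $C$ is 4-regular, then $H$ has $2|V(H)|-1$ edges, so it spans $G$ by (C). Then $C=G/e-f$. This is impossible, because an end of $f$ has degree 3.

(b) Suppose $t(e)\le1$. By (a), $G/e$ has no nonzero motion. So $\xi\mapsto\xi_v-\xi_w$ is injective on the motions of $G-e$ at a generic configuration with $p_v=p_w$.

Divide the row of $e$ by $|p_v-p_w|$ and let $p_v\to p_w$ along a tangent direction $\tau$. The square matrix of $G$ stays singular. So the image of the map contains a nonzero vector orthogonal to each $\tau$, and the map is onto. A common neighbour would confine the image to a line. Thus $t(e)=0$. The $2n-1$ rows have a two-dimensional kernel, so they are dependent. ∎

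Suppose the $q_i$ are affinely independent. Then $u\in U$ can be written uniquely as $u_i=K_u(q_i)+\nabla Q_u(q_i)$, with $Q_u$ vanishing at all four points. We have $\delta_{ij}(u)=2(q_i-q_j)\cdot\nabla Q_u(q_i)$. This is zero exactly when $Q_u$ vanishes on the line $q_iq_j$.

Put $f_u=(K_u-\nabla Q_u)\cdot N$. By (1), $u$ extends to $v$ placed at $x$ exactly when $Q_u(x)=f_u(x)=0$. So for a basis $u,u'$ of $U$,
$$f_uQ_{u'}=f_{u'}Q_u\ \text{ on }M,\qquad f_u(q_i)=-2\nabla Q_u(q_i)\cdot N(q_i).\tag{5}$$

**Proposition 10.** *$G$ has no triangle of gain $1$ or $\rho$.*

*Proof.* Suppose $v$ lies in a balanced triangle. The bars among the $q_i$ form a nonempty graph. By Lemma 9 it has no vertex of degree 1. It is not $K_4$, since $G$ is not a balanced $K_5$. After relabelling, there are two cases:

* (I) $q_1q_2q_3q_4$ is a cycle of bars and $q_1q_3$ is not a bar;
* (II) $q_1q_2q_3$ is a triangle of bars and $q_4$ is isolated.

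*The $q_i$ are affinely independent.* This is clear if some $q_i$ is alone in its orbit. Otherwise we are in (I), with $q_3=gq_1$ and $q_4=hq_2$. As there is no triple edge, $g=h$ is an involution and $G$ is the doubled triangle with gains $\{1,g\}$. If $g$ is improper, then (3) on an odd cycle makes every vertex slide. So $g$ is a half-turn, and the lines $q_1q_3$ and $q_2q_4$ are skew.

*The map $u\mapsto Q_u$ is injective.* Suppose $Q_u=0$ with $u\ne0$. Then $f_u\not\equiv0$, since otherwise the edges at $v$ are locked. By (5), $Q_{u'}$ vanishes on $M$, so it is a constant multiple of $F$. It also vanishes on the line $q_1q_2$, which is not tangent at $q_1$. So $Q_{u'}=0$. Then all $\delta_{ij}$ vanish on $U$, contrary to Lemma 8.

*Case (I).* By Lemma 8, choose the basis with $\delta_{13}(u)=0\ne\delta_{13}(u')$. Then $Q_u=c\,\ell_{123}\ell_{134}$, where $c\ne0$ and $\ell_{ijk}=0$ is the plane $q_iq_jq_k$.

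On the plane $\ell_{123}=0$, the zero set of $Q_{u'}$ is the line pair $q_2q_1\cup q_2q_3$. This plane meets $M$ near $q_2$ in a smooth curve transverse to both lines. By (5), $f_u$ vanishes on that curve. So $\nabla Q_u(q_2)\cdot N(q_2)=0$. This says that $N(q_2)$ is parallel to the plane $q_1q_2q_3$, contrary to Lemma 1(c).

*Case (II).* Now let $K_u$ denote the Killing field agreeing with $u$ on the triangle. Put
$$\phi_u=K_u\cdot N,\qquad y_u=K_u(q_4)-u_4,\qquad \ell_u(x)=(x-q_4)\cdot y_u.$$
The map $u\mapsto y_u$ is injective, since $y_u=0$ implies $Q_u=0$. For generic $x$, the motion $u$ extends to $x$ exactly when $\phi_u(x)=\ell_u(x)=0$. Hence
$$\phi_u\ell_{u'}=\phi_{u'}\ell_u\quad\text{on }M.\tag{6}$$
Differentiating at $q_4$ shows that $\phi_u(q_4)y_{u'}-\phi_{u'}(q_4)y_u$ is normal. It is also tangent, because $y_u\cdot N(q_4)=\phi_u(q_4)$. So $\phi_u(q_4)=0$ for all $u\in U$.

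Label the triangle so that neither $q_1$ nor $q_2$ is in the orbit of $q_4$. The line $\ell_u=\ell_{u'}=0$ passes through $q_4$, so we may assume it misses $q_1$. Choose the basis with $\ell_u(q_1)=0\ne\ell_{u'}(q_1)$. By (6), $\phi_u$ has a double zero at $q_1$. It also vanishes at $q_2,q_3,q_4$. It is not identically zero, since then (6) would put both fields in $\mathfrak k$ and lock the triangle.

The functions $K\cdot N$ form a space of dimension $6-\dim\mathfrak k$. A double zero at $q_1$ imposes three independent conditions, as the normal translation and the rotations about tangent lines show. Each further generic point lowers a positive dimension by one. So $\mathfrak k=0$ and $q_4$ lies in the orbit of $q_3$. By (C), $G$ has four vertices. Its eighth edge joins $q_1$ to $hq_2$ for some $h\ne1$.

Let $\mathcal K$ be the two-dimensional space of Killing fields for which $K\cdot N$ has a double zero at $q_1$ and a zero at $q_2$. Its member tangent at the generic point $q_3$ satisfies the eighth row. That row does not involve $q_3$, so all of $\mathcal K$ satisfies it.

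Let $q_2\to q_1$ in a non-principal direction. In principal coordinates $s,t$ at $q_1$, the rotation about the normal has $K\cdot N$ proportional to $(\kappa_1-\kappa_2)st+\cdots$. So the limit of $\mathcal K$ does not contain this rotation. Among fields with a double zero, the rotation spans the kernel of evaluation at $q_1$. The limit therefore maps onto $T_{q_1}$. The limiting row gives $dL_h(q_1)=0$, contrary to Lemma 1(b).

Finally, let $M$ be a circular cylinder. Multiplying every gain by $\rho$ only changes the signs of the angular columns of the matrix; see (9). It therefore gives another exceptional circuit. That circuit is not a balanced $K_5$, since it has $k=0$. Triangles of gain $\rho$ become balanced in it, so there are none. ∎

## 6. Reduction to doubled cycles

Let a digon $vw$ have gains $1,g$. Let $a_1,a_2$ be the other neighbours of $p_v$, and $b_1,b_2$ those of $p_w$. Place $p_v=p_w=x$. A motion $u$ of $G-v-w$ extends uniquely across the four outer edges. By Lemma 9(b) and Proposition 10, the extension satisfies the row of gain $g$:
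$$m_g(x)\cdot\xi_v+m_{g^{-1}}(x)\cdot\xi_w=0.\tag{7}$$

**Lemma 11.** *Suppose $[a_1-b_1,a_1-b_2]_{a_1}\ne0$. Then $[x-gx,x-a_2]_x=0$ along the smooth arc $\gamma$ through $a_1$ defined by $[x-a_1,x-a_2]_x=0$.*

*Proof.* By hypothesis $\xi_w$ is regular at $x=a_1$. By (7), so is $m_g\cdot\xi_v$. With $\ell_i=(x-a_i)\cdot u_i$, we have
$$m_g\cdot\xi_v=\frac{\ell_1[m_g,x-a_2]_x-\ell_2[m_g,x-a_1]_x}{[x-a_1,x-a_2]_x}.$$
The vector $\tau=(a_1-a_2)^\top$ is nonzero, since $\rho$ is not a twist. So $\gamma$ is smooth, with parametrisation $x=a_1+s\tau+O(s^2)$. On it, $(x-a_1)^\top=t\,(x-a_2)^\top$ with $t=s+O(s^2)$.

The numerator must vanish on $\gamma$. There it equals $[m_g,x-a_2]_x(\ell_1-t\ell_2)$, and
$$\ell_1-t\ell_2=s\,(a_1-a_2)\cdot(u_1-u_2)+O(s^2).$$
By Lemma 8, the leading coefficient is nonzero for some $u$. ∎

**Proposition 12.** *$G$ is a doubled cycle.*

*Proof.* Suppose first that $G$ has a digon as above, with $a_1,a_2$ in different orbits. By Lemma 1(c) and Proposition 10, we can label them so that Lemma 11 applies. It gives $[a_1-ga_1,a_1-a_2]_{a_1}=0$, contrary to Lemma 1(c). So each digon is followed by another, and $G$ is a doubled cycle.

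It remains to exclude simple $G$. Take an edge $vw$, and switch so that all edges at $v$ have gain 1. Let $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$ be the other neighbours of $p_v$ and $p_w$. Let $U^+$ be the motion space of $G-v-w$. Eliminating $\xi_v$ from the three rows to $A$, with $p_v=x$, gives the functional
$$\alpha(x)=\sum_{\rm cyc}[x-a_2,x-a_3]_x\,(x-a_1)\cdot u_1.$$
Define $\beta(x)$ similarly from $B$. By Lemma 9(b),
$$\alpha(x)\text{ and }\beta(x)\text{ are dependent on }U^+\text{ for all }x\in M.\tag{8}$$

*Step 1: $\beta(a)=0$ on $U^+$ for each $a\in A$.* For $x=a_1+s\tau+O(s^2)$,
$$\alpha(x)=-s\big([a_1-a_3,\tau]_{a_1}\delta_{12}+[\tau,a_1-a_2]_{a_1}\delta_{13}\big)+O(s^2).$$
Lemma 9(a), applied to $G/va_1-vw$, shows that $\delta_{12},\delta_{13}$ are independent on $U$, and hence on $U^+$. So the limiting direction of $\alpha$ varies with $\tau$. By (8), $\beta(a_1)=0$. The same applies to $a_2$ and $a_3$.

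*Step 2: $ab$ is a bar whenever $a\in A$ and $b\in B$ lie in different orbits.* Place $p_w=a$ in $G-v$. Step 1 gives a dependency, and by Lemma 1(c) it involves all three edges at $w$. Step 1 also shows that the restriction of the flex to $G-v-w$ extends to this framework.

Consider a vertex other than $w$ and $a$. Its neighbouring points lie in distinct orbits, except possibly those from $w$ and $a$. If its neighbours in the support are distinct points, the proof of Lemma 3 applies. So it has degree 0 or 4 in the support, unless the support contains coincident bars from it to $w$ and $a$. In that case degree 3 is impossible by Lemma 1(c).

Degree 4 therefore propagates through each component of $G-\{a,w\}$. It cannot occur in the component containing $v$, because the edges at $v$ were deleted. Hence $ab$ is a bar whenever the vertex of $b$ lies in that component.

This applies at once if the vertex of $b$ is adjacent to $v$. Otherwise take a shortest path from it to $v$ in $G-w$. The path meets only one vertex of $A$. So $b$ is joined to the other two points of $A$. These bars give a path avoiding the first, so $b$ is joined to it too.

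If $A$ and $B$ share no orbit, then $G$ is a balanced $K_{4,4}$. Otherwise the degree bound forces $b_i=g_ia_i$ for all $i$, after relabelling. Simplicity gives $g_j=g_i^{-1}$ for $i\ne j$. So $B=gA$ for an involution $g$, and $G-v-w$ is a triangle with all gains $g$.

*Step 3: $G$ is not a balanced $K_{4,4}$.* Use the notation of (5). By Step 1, $\nabla Q_u(q_1)$ and $\nabla Q_{u'}(q_1)$ are independent. Differentiating (5) shows that $f_u\nabla Q_{u'}-f_{u'}\nabla Q_u$ is normal at $q_1$. By the second part of (5) it is also tangent. So $\nabla Q_u\cdot N=0$ at $q_1$ for all $u\in U$. The same holds at $q_2$.

These two conditions on $Q$ are independent, since only the first involves $\delta_{13}$. They define a four-dimensional space of quadrics through the $q_i$, and no nonzero member vanishes on $M$. Every $Q_u$ also vanishes at the three other common neighbours of the $q_i$. These points are generic, so only one dimension remains. But the $Q_u$ span two dimensions.

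*Step 4: $B\ne gA$.* Otherwise $\beta(x)=\pm\alpha(gx)$, and $g\ne\rho$ by Proposition 10. Let $a_i=a+sr_i+O(s^2)$, with $a$ generic and the $r_i\in T_a$ affinely independent.

As $s\to0$, the rows of the triangle tend to the independent rows $m_g(a)\cdot(u_i+u_j)$. So $U^+$ tends to $\{u_i=t_iZ\}$, where $Z\perp m_g(a)$. With $\mu(x)=N(x)\times(x-a)$,
$$\alpha(x)/s\longrightarrow\big((x-a)\cdot Z\big)\sum_{\rm cyc}t_1\,\mu(x)\cdot(r_2-r_3).$$
Thus (8) gives $[\mu(x),\mu(gx)]_a=0$. Letting $x\to a$ in all directions shows that the nonzero vector $\mu(ga)$ is parallel to $N(a)$. So $N(a)$ is orthogonal to both $gN(a)$ and $a-ga$.

This is impossible for $-I$ and for a reflection. For a half-turn, it makes $M$ locally a graph $z=\varphi(\theta)$ with slope $|\varphi'(\theta)|/r\equiv1$. This is also impossible. ∎

## 7. Doubled cycles and the proof of Theorem A

Suppose a twist $g$ with $dL_g\not\equiv0$ has a coupling $(\lambda,\mu)$. The transfer map matches their kernels, so both equal $\ker dL_g$ by Lemma 5. Two couplings therefore differ by functions $\varphi(p_v)$ and $\psi(p_w)$. These must be equal, hence constant. So the coupling is unique up to scale.

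**Lemma 13.** *An exceptional doubled cycle on $n\ge4$ vertices is coupled.*

*Proof.* Number the vertices cyclically, and apply (7) to the digon $v_1v_n$. For motions of the remaining doubled path, with $p_1=p_n=x$, write $m_g(x)\cdot\xi_1=\lambda_i(\xi_i)$.

Computed from $v_1$, the form $\lambda_i$ depends only on $x,p_2,\dots,p_i$. Computed from $v_n$ using (7), it depends only on $p_i,\dots,p_{n-1},x$. So it depends only on $x$ and $p_i$.

For fixed $x$, the pair $(\lambda_2,\lambda_3)$ couples $v_2v_3$. By uniqueness, $\lambda_2=c(x)\lambda(p_2)$. Then $(m_g/c,\lambda)$ couples $v_1v_2$.

Thus every digon has a coupling, and consecutive couplings agree at their common vertex up to a constant. Going round the cycle gives $\lambda(\xi_2)=\kappa\lambda(\xi_2)$ for the flex, with $\kappa$ constant. No vertex slides, so $\kappa=1$. ∎

**Proof of Theorem A.** Necessity was shown in Section 4. A sparse dependent graph contains an exceptional circuit by Proposition 4. By Lemma 7 and Proposition 12, this is a chain, a balanced $K_5$ or a doubled cycle. Lemma 13 finishes the proof. ∎

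**Proof of Theorem B(2) and B(3).** For trivial $\Gamma$ there are no loops or digons, which gives B(2).

Let $\Gamma=\{1,\sigma\}$. We may assume $k(\sigma)=0$. Every chain is a $\sigma$-chain. Four parallel edges cannot occur, and Proposition 10 excludes the doubled triangle. A longer exceptional doubled cycle is coupled. So $\sigma$ is improper by Lemma 5, and the length is even by (3). ∎

## 8. The cylinder and the cone

Parametrise the cylinder by $(\cos\theta,\sin\theta,z)$. Parametrise the cone by $s(\cos\theta,\sin\theta,\sqrt c)$, where $c>0$. A symmetry $g$ acts on the horizontal angle by $\theta\mapsto\epsilon\theta+\phi$ and multiplies the height by $\eta$, where $\epsilon,\eta=\pm1$. It multiplies $\partial_\theta$ by $\epsilon$ and $\partial_z$ by $\eta$. With $\Delta=\theta-\epsilon\theta'-\phi$, the squared edge lengths on the two surfaces are
$$2-2\cos\Delta+(z-\eta z')^2,\qquad (1+c)(s^2+t^2)-2st(\cos\Delta+\eta c).\tag{9}$$
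A balanced $K_5$ is not sparse here. To prove Theorem B(4) and B(5), we determine the exceptional chains and doubled cycles.

**Chains.** If some $g_i$ fixes a nonzero $K\in\mathfrak k$, then all do by Lemma 1(d). So in an exceptional chain every $k(g_i)=0$. For such $g$, the function $L_g$ is respectively
$$2-2\cos(2\theta-\phi)+4z^2,\qquad 2s^2\big(1-\cos(2\theta-\phi)+(1-\eta)c\big).$$
Two of these have parallel differentials only for equal $g$. So all the $g_i$ are equal, and $n\ge2$. Their common value is an improper involution with $k=0$. It is therefore a reflection of the cone in a plane through its axis.

**Coupled cycles.** Let $(\lambda,\mu)$ couple a digon $\{1,g\}$ of an exceptional circuit. As its ends merge along $\tau$, its rows tend to the independent rows $(\tau,-\tau)$ and $(m_g,m_{g^{-1}})$. Their span contains $(\lambda,-\mu)$ for every $\tau$. Hence $\lambda\parallel m_g$.

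If $g$ is not an improper involution, Lemma 5 gives $\epsilon=1$ and $m_g(\partial_\theta)=0$. So $g$ is the axial half-turn of the cone. The coupling would then be proportional to the differential of $(1+c)(s^2+t^2)-2cst$. This is impossible, because
$$\frac{(1+c)s-ct}{(1+c)t-cs}$$
is not a function of $s$ times a function of $t$.

So all twists are improper involutions. Their forms (3) are as follows.

| Twist | Cylinder | Cone |
|---|---|---|
| vertical mirror | $-\tan(\theta-\theta_0)\,d\theta$ | $ds/s-\tan(\theta-\theta_0)\,d\theta$ |
| horizontal mirror | $dz/z$ | $ds/s$ |
| $-I$ | $2z\,dz$ | $2(1+c)s\,ds$ |

Distinct involutions give forms that are not constant multiples of each other. So the two twists at each vertex agree, and the sign in (3) makes the length even. After switching along a path, the cycle is a necklace. With Lemma 13, this settles $n\ge4$.

**Doubled triangles.** Put $\Delta=(1-\epsilon)\theta-\phi$. By (9), $m_g$ is parallel to
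$$\sin\Delta\,d\theta+(1-\eta)z\,dz,\qquad s\sin\Delta\,d\theta+\big(1-\cos\Delta+(1-\eta)c\big)ds$$
on the two surfaces. Comparing coefficients gives:

**(P)** If $g,h\notin\{1,\rho\}$ and $m_g\parallel m_h$, then $g=h$ or $k(\langle g,h\rangle)\ge1$.

Let $v$ be a vertex of an exceptional doubled triangle, and let $D$ be the opposite digon. We have $k(D)\le1$ and $k(G)=0$. So we can choose one edge from each digon at $v$ to form, with $D$, a subgraph having $k=0$. Take these as the edges $vw$ and $va_1$ of Section 6.

By Proposition 10 and (P), Lemma 11 applies. Write $a_2=ha_1$. At $x=a_1$ the lemma gives $m_g\parallel m_h$. So the twists $g,h$ at $v$ are equal or fix a common line of $\mathfrak k$.

Suppose $g=h$ is a half-turn about a horizontal axis. For $x\in\gamma\setminus\{a_1\}$, Lemma 11 puts $x,gx,a_1,ga_1$ in a plane parallel to $N(x)$. The lines $x\,gx$ and $a_1\,ga_1$ are distinct and meet the axis at right angles. So the plane contains the axis or is perpendicular to it. Let $x\to a_1$. Since $a_1$ is generic, $M$ would admit a rotation about, or a translation along, a horizontal axis. It admits neither.

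Two possibilities remain. In the first, the twists at each vertex are the same reflection. Then (3) on an odd cycle makes every vertex slide, a contradiction.

In the second, the twists at each vertex fix a common line of $\mathfrak k$. The transfer maps preserve these lines and induce scalars on the quotient spaces. No vertex slides, so
$$t_1(p_1,p_2)\,t_2(p_2,p_3)\,t_3(p_3,p_1)=1.$$
Fixing one variable at a time shows that $t_i=\varphi_i(p_i)/\varphi_{i+1}(p_{i+1})$ for suitable functions $\varphi_i$. So the triangle is coupled. But coupled exceptional cycles have even length. Hence no doubled triangle is exceptional.

**Four parallel edges on the cylinder.** Two edges with the same $(\epsilon,\eta)$ would be locked by (L). So all four sign pairs occur. Put $S_{\epsilon\eta}=\sin(\theta-\epsilon\theta'-\phi_{\epsilon\eta})$. By (9), the rows are dependent exactly when
$$S_{++}/S_{+-}=S_{-+}/S_{--}.$$
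The left side depends on $\theta-\theta'$ and the right on $\theta+\theta'$. So both are the same constant $\pm1$. Thus both pairs have the horizontal reflection as twist, or both have $-I$. The graph is a necklace.

**Four parallel edges on the cone.** Three edges with the same $\epsilon$ would be locked by (L). So there are two of each sign. Use the coordinates $s^2+t^2$, $st$, $\theta-\theta'$ and $\theta+\theta'$, and put $c_i=\cos\Delta_i+\eta_ic$. After scaling columns, the rows are $(1,c_i,c_i',0)$ for $i=1,2$ and $(1,c_i,0,c_i')$ for $i=3,4$.

Dependence means that
$$(c_2'-c_1'\,:\,c_1c_2'-c_2c_1')$$
equals the corresponding ratio for the other pair. The two ratios depend on different variables, so both are constant. This forces $\phi_1-\phi_2\in\{0,\pi\}$, and likewise for the other pair.

The twist of a pair is then the horizontal reflection, $-I$, or the axial half-turn $r$. The corresponding ratios are $(0:1)$, $(1:0)$ and $(1:\eta c)$. So both pairs have the same twist. The first two cases are necklaces. In the third, all four edges have the same $\eta$. After switching, their gains are $\{1,\sigma,r,r\sigma\}$ for a vertical reflection $\sigma$. This is again a necklace.

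This completes the proof of Theorem B. ∎
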